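# The Lie algebra of transpositions in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous déterminons l'algèbre de Lie engendrée par les transpositions dans $k\mathfrak S_n$ dès que $6$ est inversible dans l'anneau $k$. Cette hypothèse est optimale pour $n\ge 6$. Sur un corps quelconque, nous calculons son image dans le quotient semi-simple de $k\mathfrak S_n$.

**Abstract.** We determine the Lie algebra generated by the transpositions in $k\mathfrak S_n$ over every commutative ring $k$ in which $6$ is invertible, whether or not $k\mathfrak S_n$ is semisimple. For $n\ge6$, neither of the primes $2$ and $3$ can be allowed. Over an arbitrary field, we compute its image in the semisimple quotient of $k\mathfrak S_n$.

## 1. Motivations

Let $\mathfrak g_n(k)$ be the Lie subalgebra of $k\mathfrak S_n$ generated by the transpositions. For a field of characteristic $0$, Marin [Ma1] proved that
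$$\mathfrak g_n(k)\simeq k\times\mathfrak{sl}_{n-1}(k)\times\prod_{\lambda\ne\lambda'}\mathfrak{sl}(\lambda)\times\prod_{\lambda=\lambda'}\mathfrak{osp}(\lambda),\tag{1}$$
where $\lambda$ runs over the partitions of $n$ other than hooks, up to conjugation. We write $d_n$ for the dimension of this algebra.

The theorem has been extended to other reflection groups [Ma2] and to Lie superalgebras [DK], always in characteristic $0$. In positive characteristic, the closest work that we know is [BMM], which computes the image of the braid group in finite Hecke algebras that are semisimple. We know of no earlier determination of $\mathfrak g_n(k)$ in positive characteristic, where the complete reducibility and the classification used in [Ma1] are not available.

We prove three results.

1. If $6$ is invertible in $k$, then $\mathfrak g_n(k)$ is defined by three explicit linear conditions and is free of rank $d_n$ (Theorem A).
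2. Over every field, including those of characteristic $2$ and $3$, we find its image in the product of the endomorphism algebras of all simple modules (Theorem B).
3. In characteristic $2$ or $3$, its dimension is $d_n$ if and only if $n\le5$ (Theorem C).

In the cases left open by this list, namely characteristic $2$ or $3$ with $n\ge 6$, we obtain the dimension, which is asymptotic to $n!/2$, only up to an error $O(25^n)$.

The proofs use no induction through simple Lie algebras. We find one copy of $\mathfrak{sl}_d$ in a block of defect zero of $\mathfrak S_5$ or $\mathfrak S_6$, and then use the Peirce decomposition that it defines in $k\mathfrak S_n$. This technique is in the tradition of Herstein's work and of root-graded Lie algebras; see [AAJZ] and [BY] for related arguments. The condition on exterior powers comes from the treatment of hooks in [Ma1] and from Burman's "Lie elements" [Bu].

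Section 2 states Theorem A. Sections 3 and 4 contain preliminaries, and Section 5 proves it. Theorems B and C occupy Sections 6 and 7.

## 2. Main result

### 2.1. Notations

Let $n\ge3$ and $A=k\mathfrak S_n$. Except in the Definition below and in Theorem A, $k$ is a field of characteristic $p\ge0$. Permutations are composed from right to left. We put $s_i=(i\ i+1)$ and $c_{ijl}=(ijl)-(ilj)=[(ij),(jl)]$. The signature is $\epsilon$ and the augmentation is $\omega:A\to k$.

The space $[A,A]$ consists of the elements whose coefficients sum to zero on each conjugacy class. Define an anti-involution by $g^*=\epsilon(g)g^{-1}$, and put $\{x\}=x-x^*$. Then
$$[z,\{x\}]=\{[z,x]\}\qquad\text{if }z^*=-z.\tag{2}$$

Let $V=k^n$, with basis $v_1,\dots,v_n$ and its standard bilinear form. Let $V_0$ be the subspace of vectors with coordinate sum zero. Let $\Lambda$ be the exterior algebra of $V$, let $\rho:A\to\operatorname{End}\Lambda$ be the natural action, and put $J=\ker\rho$. A simple module is a *hook* if it is a composition factor of $\Lambda$, and is *proper* otherwise.

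Write $\psi_v$ for multiplication by $v$ and $\partial_w$ for contraction with $w$, so that $\psi_v\partial_w+\partial_w\psi_v=(v,w)$. The operator $E(v,w)=\psi_v\partial_w$ is a derivation of $\Lambda$. The transposition with root $\alpha=v_i-v_j$ acts as $1-E(\alpha,\alpha)$. The $E(v,w)$ with $v,w\in V_0$ span a Lie algebra $\mathfrak e$ of dimension $(n-1)^2$, with
$$[E(v,w),E(v',w')]=(w,v')E(v,w')-(w',v)E(v',w).$$

### 2.2. The Lie algebra of transpositions

**Definition.** For a commutative ring $k$, let $\mathcal L_n(k)$ be the set of $x\in k\mathfrak S_n$ such that:

1. $x^*=-x$;
2. the coefficients of $x$ sum to zero on each conjugacy class other than that of the transpositions;
3. $\theta(x):=\rho(x)-\omega(x)$ is a derivation of $\Lambda$.

This is a Lie algebra containing the transpositions, so it contains $\mathfrak g_n=\mathfrak g_n(k)$.

Let $N=1+(12)(34)+(13)(24)+(14)(23)$, which is central in $k\mathfrak S_4$, and let $y_0=N\cdot((13)-(12))$. The element $y_0$ kills the four hook representations of $\mathbb Q\mathfrak S_4$, so $y_0\in J$. Direct multiplication gives
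$$[(12),c_{123}]=2(23)-2(13),\qquad[(14),c_{123}]=y_0+(12)+(34)-(13)-(24),\tag{3}$$
$$Nc_{123}=c_{123}-c_{124}+c_{134}-c_{234}.\tag{4}$$
Thus $y_0$ and $Nc_{123}$ belong to $\mathfrak g_n$. Also $Nc_{123}=[N((12)-(23)),(23)]$ lies in the two-sided ideal generated by $y_0$.

Let $U\subset\mathfrak g_n$ be the span of the transpositions and the $c_{ijl}$, and let $Z=J\cap\{[A,A]\}$. If $p\neq2$, then $Z$ is the set of skew elements of $J\cap[A,A]$.

**Lemma 1.** *In every characteristic, $\mathfrak g_n\subset U+Z$.*

*Proof.* By (2), $Z$ is stable under bracketing with transpositions. By (3) and conjugation, it suffices to show that $[(14),c_{123}]\in U+Z$. If $p\ne2$, this holds because $y_0\in Z$.

If $p=2$, the sum of the elements of $\mathfrak S_3$ kills $\Lambda$, since every subset of $\{1,2,3\}$ has a stabiliser of even order. So $c_{123}$ acts as $1+(12)+(13)+(23)$. Hence
$$[(14),c_{123}]+c_{124}+c_{134}=\{[(14),(123)]+(124)-(134)\}$$
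kills $\Lambda$ and lies in $Z$. ∎

Let $U_0\subset U$ be the span of the transpositions and the $c_{ijn}$.

**Lemma 2.** *If $p\ne2$, then $\theta:U_0\to\mathfrak e$ is bijective and $\mathcal L_n=U_0\oplus Z$.*

*Proof.* Identify $\mathfrak e$ with $V_0\otimes V_0$. The transpositions map to a basis of the symmetric tensors, and the $c_{ijn}$ with $i<j<n$ map to a basis of the skew tensors.

Let $x\in\mathcal L_n$. The derivation $\theta(x)$ is given by a matrix on $V$ whose rows and columns sum to zero, so $\theta(x)\in\mathfrak e$. After subtracting an element of $U_0$, we have $\rho(x)=\omega(x)$. On $\Lambda^nV$, however, $x$ acts by $\omega(x^*)=-\omega(x)$. Thus $\omega(x)=0$, and so $x\in J\cap[A,A]$. The inclusion $Z\subset\mathcal L_n$ is clear. ∎

### 2.3. Statement of Theorem A

**Theorem A.** *Let $n\ge3$ and let $k$ be a commutative ring in which $6$ is invertible. Then*
$$\mathfrak g_n(k)=\mathcal L_n(k).$$
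*This Lie algebra is a free $k$-module of rank $d_n$ and a direct summand of $k\mathfrak S_n$.*

## 3. Preliminaries on algebras with involution

In this section $A$ is any unital algebra over a field $k$, with a linear anti-involution $*$. Let $d\ge5$. Let $e_{ij}$, for $1\le i,j\le d$, be matrix units in $A$ such that the idempotent $\sum e_{ii}$ is orthogonal to its image under $*$. Put
$$e_{-i,-j}=e_{ji}^*,\qquad e_a=e_{aa},\qquad e=\sum_{a\ne0}e_a,\qquad e_0=1-e.$$
For $-d\le a,b\le d$, put $A_{ab}=e_aAe_b$ and $z_{ab}=e_aze_b$. Then $A_{ab}^*=A_{-b,-a}$. For distinct $a,b$ of the same sign, put $F_{ab}=\{e_{ab}\}=e_{ab}-e_{-b,-a}$.

Let $\mathfrak g$ be a Lie algebra of skew elements of $A$ which contains the $F_{ij}$, and hence all the $F_{ab}$. Call $(a,b)$ *admissible* if $|a|\ne|b|$. For such a pair, put
$$C_{ab}=\{x\in A_{ab}\mid \{x\}\in\mathfrak g\}.$$
Let $C$ be the associative algebra, not necessarily unital, generated by the $C_{ab}$. It is stable under $*$, is the sum of its Peirce components, and contains the $e_{ab}$. Finally, let
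$$M=\{x\in A\mid xC+Cx\subset C\},$$
a unital subalgebra of $A$.

**Proposition 1.**

1. *If $(a,b)$ is admissible, then $C\cap A_{ab}=C_{ab}$.*
2. *If $z\in\mathfrak g$, then $z_{ab}\in C$ for all $a\ne b$, and $[z,C]\subset C$.*
3. *We have $[\mathfrak g,M]\subset M$, and $M$ contains every $z\in\mathfrak g$ such that $ze\in C$.*
4. *If $M=A$, then $\mathfrak g\supset\{[A,AeA]\}$.*

*Proof.* Let $x\in A_{ab}$ and $w\in A_{bc}$, with $(a,b)$ and $(b,c)$ admissible. Then $x^*w=wx^*=0$, so (2) gives
$$[\{x\},\{w\}]=\{[x,w]\}.\tag{5}$$
If $(a,c)$ is also admissible, we obtain $C_{ab}C_{bc}\subset C_{ac}$.

*Part 1.* Consider a product $x_1\cdots x_r$ with $x_i\in C_{a_{i-1}a_i}$ and $(a_0,a_r)$ admissible. The case $r\le2$ has been treated. If $r\ge3$, choose $i\in\{1,2\}$ with $a_i\ne0$. Choose $a'$ of the same sign as $a_i$, with $|a'|$ different from $|a_0|,\dots,|a_3|$. Inserting $e_{a_ia'}e_{a'a_i}$ replaces $a_i$ by $a'$. One of $(a_0,a_2)$ and $(a_1,a_3)$ is now admissible, so two consecutive factors can be merged. Induction on $r$ concludes.

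*Part 2.* Let $\eta_1,\dots,\eta_d$ be the standard basis of $k^d$, with $\eta_{-i}=-\eta_i$ and $\eta_0=0$. The element $[F_{ij},F_{ji}]=\{e_i-e_j\}$ of $\mathfrak g$ acts on $A_{ab}$ by a scalar, namely the difference of coordinates $i$ and $j$ of the weight $\eta_a-\eta_b$. Two weights give the same scalars only if their difference is a multiple of $(1,\dots,1)$. Since $d\ge5$, they are then equal. Thus $\mathfrak g$ is graded by the weights in $k^d$.

Let $(a,b)$ be admissible. Using $*$, we may assume $a\ne0$. Let $z'\in\mathfrak g$ be the component of $z$ of weight $\eta_a-\eta_b$. Its nonzero Peirce components only involve the indices $\pm a,\pm b$. Choose $a'$ of the sign of $a$, with $|a'|\ne|a|,|b|$. Then
$$[F_{a'a},z']=\{x\},\qquad\text{where }x=e_{a'a}z'.$$
If $b=0$, then $x=e_{a'a}z_{a0}$. If $b\ne0$, choose $b'$ of the sign of $b$, with a fourth absolute value. Then
$$[F_{bb'},\{x\}]=-\{xe_{bb'}\}=-\{e_{a'a}z_{ab}e_{bb'}\}.$$
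In both cases $z_{ab}\in C$.

Next take $a\neq0$ and $b\ne a$ of the same sign. The $(b,-a)$ component of $[F_{ba},z]$ is $e_{ba}z_{a,-a}$. By the case just treated, $z_{a,-a}\in C$.

Write $z=z^0+z^1$, with $z^0=\sum z_{aa}$ and $z^1\in C$. For $x\in C_{ab}$, the $(a,b)$ component of $[z,\{x\}]\in\mathfrak g$ equals $[z^0,x]$ modulo $C$. Hence $[z,x]\in C$. Since $\operatorname{ad}z$ is a derivation, $[z,C]\subset C$.

*Part 3.* The first assertion follows from part 2. For the second, note that $C=CeC$ and that $z\,xew=[z,x]ew+x(ze)w$. So $zC\subset C$, and then $Cz\subset C$ by part 2.

*Part 4.* Here $C$ is an ideal containing $e$, so $C=AeA$. By part 1, $\{A_{ab}\}\subset\mathfrak g$ for every admissible pair. By (5), the same holds for $A_{a,-a}=e_{ab}A_{b,-a}$ when $a\neq0$.

The identity $[w,x_1x_2]=[wx_1,x_2]+[x_2w,x_1]$ shows that $[A,C]$ is spanned by brackets $[w,x]$, where $x$ lies in an admissible $A_{ab}$ and $w$ lies in some Peirce component. Such a bracket is off-diagonal unless $w\in A_{ba}$. In that case (5) applies. ∎

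## 4. Preliminaries on representations of $\mathfrak S_n$

We return to $A=k\mathfrak S_n$.

### 4.1. The exterior algebra

**Proposition 2.** *Assume $p\ne2$. The ideal $J$ is generated by $y_0$, and is zero if $n=3$. Moreover, $J\cap[A,A]=[A,J]$.*

*Proof.* Let $B$ be the quotient of $A$ by the ideal generated by $y_0$, with $B=A$ if $n=3$. By (3) and (4), the images of the $c_{ijn}$ and of the elements $1-s$, for $s$ a transposition, span a Lie subalgebra of $B$. By Lemma 2, $\rho$ maps it isomorphically onto $\mathfrak e$. Let $\tilde E(v,w)$ be the lift of $E(v,w)$. These lifts generate $B$.

For $v,v',w,w'\in V_0$, put
$$\Phi=\tilde E(v,w)\tilde E(v',w')-(w,v')\tilde E(v,w').$$
By the commutation relations, $\Phi$ is unchanged when both pairs $(v,v')$ and $(w,w')$ are swapped. It is therefore the sum of a part alternating in both pairs and a part symmetric in both.

The symmetric part is an $\mathfrak e$-equivariant map $S^2V_0\otimes S^2V_0\to B$. It kills $\alpha^2\otimes\alpha^2$ for a root $\alpha$, because $(1-s)^2=2(1-s)$. Write $V_0=k\alpha\oplus\alpha^\perp$. Applying the $E(v,\alpha)$ with $v\in\alpha^\perp$ shows that it kills $S^2V_0\otimes\alpha^2$. Applying the $E(\alpha,w)$ with $w\in\alpha^\perp$ then shows that it vanishes.

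Filter $B$ by the degree in the $\tilde E$. We have shown that the graded piece of degree $r$ is a quotient of $\Lambda^rV_0\otimes\Lambda^rV_0$. On the other hand, $\rho(B)$ contains all products $\psi_{x_1}\cdots\psi_{x_r}\partial_{w_1}\cdots\partial_{w_r}$ with $x_i,w_i\in V_0$. These span a space of dimension $\sum_r\binom{n-1}r^2$. Hence $B=A/J$, and $B$ is identified with that span.

For the second assertion, let $f$ be a linear form on $A$ that vanishes on $[A,J]$. Then $\varphi(a,b)=f([a,b])$ is an alternating form on $B$ satisfying
$$\varphi(ab,c)+\varphi(bc,a)+\varphi(ca,b)=0.$$
It suffices to find a linear form $f'$ on $B$ with $\varphi(a,b)=f'([a,b])$. Indeed, $f-f'$ then vanishes on $[A,A]$ and agrees with $f$ on $J$, so $f$ vanishes on $J\cap[A,A]$.

Put $V_1=V_0$ if $p\nmid n$, and $V_1=V_0\cap k^{n-1}$ otherwise. The form on $V_1$ is nondegenerate. So the $\psi_v$ and $\partial_v$ with $v\in V_1$ generate a copy of $\operatorname{End}\Lambda V_1$. Its part of degree zero is a separable subalgebra $S=\prod_r\operatorname{End}\Lambda^rV_1$ of $B$. The derivation $s\mapsto\varphi(s,\cdot)$ from $S$ to the dual of $B$ is inner, so we may assume $\varphi(S,B)=0$. If $p\nmid n$, then $B=S$ and we are done.

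If $p\mid n$, then $V_0=V_1\oplus ku$, where $u=\sum v_i$ is orthogonal to $V_0$. With $z=\psi_u\partial_u$,
$$B=S\oplus zS\oplus\bigoplus_r\psi_u\operatorname{Hom}(\Lambda^{r+1}V_1,\Lambda^rV_1)\oplus\bigoplus_r\partial_u\operatorname{Hom}(\Lambda^rV_1,\Lambda^{r+1}V_1).$$
For $s\in S$ we have $\varphi(as,b)=\varphi(a,sb)$ and $\varphi(sa,b)=\varphi(a,bs)$. Thus $\varphi$ only pairs dual simple $S$-bimodules, and does so by multiples of the trace form. On $zS$ it is both symmetric and alternating, hence zero.

There remain the values $\varphi(\psi_ua,\partial_ub)=\beta_r\operatorname{tr}(ab)$, with $a$ and $b$ in the summands of index $r$. Here $[\psi_ua,\partial_ub]=-z(ab+ba)$. Choose scalars with $\gamma_r+\gamma_{r+1}=-\beta_r$. Define $f'(zx)=\gamma_r\operatorname{tr}x$ for $x\in\operatorname{End}\Lambda^rV_1$, and let $f'$ vanish on the other summands. This form has the required property. ∎

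### 4.2. Hooks and restriction

Define an integer $m$, a Specht module $W$ of $\mathfrak S_m$, and an integer $d$ as follows.

| $p$ | $m$ | $W$ | $\dim W$ | $d$ |
|---|---|---|---|---|
| $\ne2,3$ | $5$ | $S^{(3,2)}$ | $5$ | $5$ |
| $3$ | $6$ | $S^{(4,2)}$ | $9$ | $9$ |
| $2$ | $6$ | $S^{(3,2,1)}$ | $16$ | $8$ |

In each case $W$ has defect zero, so it is simple and projective. Let $\mathfrak B\subset k\mathfrak S_m$ be the sum of the blocks of $W$ and $W\otimes\epsilon$. These two blocks coincide exactly when $p=2$. Let $e$ be the identity element of $\mathfrak B$. For $n\ge m$, put $I=AeA$.

For odd $p$ we use Peel's description of the hooks [Pe]. If $p\nmid n$, they are the Specht modules $S^{(n-r,1^r)}$. If $p\mid n$, they are the $n-1$ modules $\Lambda^rD^{(n-1,1)}$, which restrict to the hook Specht modules of $\mathfrak S_{n-1}$. For $p=2$, the space $\Lambda^rV$ is the permutation module on $r$-subsets, and the hooks are the $D^\lambda$ with at most two parts.

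Counting simple modules shows that the proper simple modules of $\mathfrak S_m$ are exactly $W$ and $W\otimes\epsilon$. It also shows that there are none when $p\in\{2,3\}$ and $n\le5$.

**Proposition 3.** *Let $n\ge m$. A simple module $D$ is a hook if and only if $eD=0$. If $p\ne2,3$, then $I=J$.*

*Proof.* The restriction of $\Lambda$ to $\mathfrak S_m$ is a sum of copies of $\Lambda(k^m)$. So $I\subset J$, and $e$ kills the hooks. If $p\ne2,3$, then $y_0\in\mathfrak B$, because $y_0$ kills all the hook representations of $\mathbb Q\mathfrak S_5$. Proposition 2 gives $I=J$, which settles this case.

*The case $p=2$* (compare [Mo, Lemma 3.1]). Suppose that removing a normal node from a $2$-regular partition $\lambda$ gives a $2$-regular partition $\mu$. Then $D^\mu$ is a composition factor of the restriction of $D^\lambda$ [Kl, Ch. 11].

Let $\lambda$ have at least three parts and size greater than $6$. Take the first row $i$ with $\lambda_i-\lambda_{i+1}\ge2$, or the last row if there is none. Its removable node has no addable node of the same residue above it, so it is normal. Removing it leaves a $2$-regular partition with at least three parts. Repeating this leads to $(3,2,1)$, so $eD^\lambda\ne0$.

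*The case $p=3$.* The *weights* of a module are the sequences in $\mathbb F_3^n$ of simultaneous generalised eigenvalues of the Jucys–Murphy elements. For a Specht module, they are the residue sequences of the standard tableaux. We use two facts from [Kl, Part I].

* **(a)** For $x\ne y$, with all other entries fixed, the multiplicities of weights satisfy
$$2\mu(\dots xyx\dots)=\mu(\dots xxy\dots)+\mu(\dots yxx\dots).$$
* **(b)** Let $D$ be simple, with a weight ending in $i$. The generalised $i$-eigenspace of the last Jucys–Murphy element is an $\mathfrak S_{n-1}$-module with simple socle $D^{[i]}$. The pair $(D^{[i]},i)$ determines $D$. The maximal number of final entries equal to $i$ in a weight is one less for $D^{[i]}$ than for $D$.

Cut a weight into segments of three consecutive entries, starting from the left and marking the cuts by bars. Call it *tame* if no segment, including the last incomplete one, has a repeated entry. The weights of a hook are tame, because the contents of a hook diagram form an interval.

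We argue by induction on $n$, the case $n=6$ being known. Let $n\ge7$ and $eD=0$. By induction, every weight of $D$ is tame in its first $n-1$ entries. Choose $i$ such that $H=D^{[i]}$ is defined. Then $H$ is a hook, and every weight of $H$ followed by $i$ is a weight of $D$. If $\dim H=1$, then $D$ is a quotient of $V$ or of $\Lambda^{n-1}V$, so it is a hook. Assume $\dim H>1$.

**Suppose $n=3q+2$.** All weights of $H$ end in the same residue $x$. If $i=x$, then $D$ has a weight ending in $uvw|xx$. We may assume $w\ne x$, since otherwise (a) gives a weight ending in $uxv|xx$. By (a), $D$ then has a weight ending in $uvx|wx$. This is impossible, as $x\in\{u,v\}$. So $i\ne x$.

The two nodes that extend the arm and the leg of $H$ have the two residues other than $x$. The one of residue $i$ gives a simple hook $H'$ with $H'^{[i]}=H$. By (b), $D=H'$.

**Suppose $n=3q+1$.** The restriction $H_1$ of $H$ is a simple hook Specht module with nonempty arm and leg. All weights of $H$ end in the same residue $w$, and the removable nodes of $H_1$ have the other two residues.

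If $i\ne w$, then $D$ has a weight ending in $uiw|i$. By (a), it has one ending in $uii|w$ or in $uwi|i$. The first contradicts tameness and the second contradicts (b). So $i=w$. Extending both the arm and the leg of $H_1$ by one node gives a simple hook $H'$ with $H'^{[w][w]}=H_1=D^{[w][w]}$. Hence $D=H'$.

**Suppose $n=3q+3$, so that $q\ge2$.** The last two entries of the weights of $H$ form a fixed set $\{x,y\}$. If $i\notin\{x,y\}$, the hook $H'$ of $\mathfrak S_n$ that restricts to $H$ has $H'^{[i]}=H$, and we are done. It remains to exclude $i=x$.

For any fixed first $3q$ entries, (a) and tameness give
$$\mu(\dots|yxx)=2\mu(\dots|xyx).$$
Also, (a) gives
$$2\mu(\dots x|yxx)=\mu(\dots x|xyx)+\mu(\dots y|xxx),$$
where the last term is zero. These two relations force $\mu(\dots x|xyx)=0$.

A weight ending in $uxw|xyx$ is excluded too, since (a) would give one ending in $uxx|wyx$ or in $uwx|xyx$. Consequently every weight of $H$ has the entry $x$ in position $3q-2$.

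In a standard tableau of the hook $H$, the residue in that position is congruent to the arm length of the subtableau of size $3q-2$. This subtableau has at least four nodes, and $H$ has nonempty arm and leg and four further nodes. So that arm length takes at least two consecutive values, a contradiction. ∎

## 5. Proof of Theorem A

In Sections 5.1–5.3, $k$ is algebraically closed, of any characteristic. Let $\mathfrak a$ be the image of $\mathfrak g_m$ in $\mathfrak{gl}(W)$.

### 5.1. The initial case, $p\ne2$

**Lemma 3.** *If $p\ne2$, then $\mathfrak a\supset\mathfrak{sl}(W)$.*

*Proof.* For a transposition $s$, the operator $\operatorname{ad}s$ is diagonalisable with eigenvalues among $0,\pm2$. Put $\pi_\pm=(1\pm s_1)(1\pm s_3)/4$. The element $y=\pi_+s_2\pi_-$ is the component of $s_2$ of eigenvalue $2$ for both $\operatorname{ad}s_1$ and $\operatorname{ad}s_3$. So $y\in\mathfrak g_m$, and $y^2=0$.

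Realise $W$ in $S^2V$ as the span of the conjugates of $f=(v_1-v_2)(v_3-v_4)$. Then $\pi_-W=kf$, and $yf$ has coefficient $1$ on $v_1v_2$. Thus $y$ has rank one on $W$.

Let $G\subset GL(W)$ be generated by the tori $\{a+bs\mid a^2\ne b^2\}$. It is connected and irreducible. It normalises $\mathfrak a$, since each torus acts by scalars on the eigenspaces of the corresponding $\operatorname{ad}s$. Let $G_1$ be generated by the $G$-conjugates of the root group $1+ky$. It also normalises $\mathfrak a$, since conjugation by $1+ty$ is $1+t\operatorname{ad}y+\frac12t^2(\operatorname{ad}y)^2$.

By Clifford's theorem and the connectedness of $G$, the $G_1$-module $W$ is semisimple and isotypic. As $G_1$ contains a transvection, $W$ is simple.

McLaughlin's theorem [Mc] states that, over a field other than $\mathbb F_2$, an irreducible subgroup of $SL(W)$ generated by full root groups of transvections is $SL(W)$ or $Sp(W)$. Since $\dim W$ is odd, $G_1=SL(W)$. The conjugates of $y$ under this group span $\mathfrak{sl}(W)$. ∎

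### 5.2. The initial case, $p=2$

In a space with an alternating form, write $uv$ for the operator $z\mapsto(v,z)u$, and put $u\wedge v=uv+vu$.

**Lemma 4.** *If $p=2$, then $W$ has an invariant alternating form and a basis $w_{\pm1},\dots,w_{\pm8}$, with $(w_i,w_j)=\delta_{i,-j}$, such that $w_i\wedge w_j\in\mathfrak a$ whenever $|i|\ne|j|$.*

*Proof.* We build a module of dimension $16$ with this property. The operators $w_i\wedge w_j$ generate the full matrix algebra, so that module is simple and must be $W$.

*The module.* Let $X=V_0/k(v_1+\dots+v_6)$, and let $\jmath$ be a primitive cube root of unity. Put $u_\pm=\jmath^{\pm1}v_1+\jmath^{\mp1}v_2+v_3$, and define $u'_\pm$ in the same way from $v_4,v_5,v_6$. These are two orthogonal hyperbolic pairs in $X$. For cube roots of unity $\zeta,\xi$, the roots are:

* $\zeta u_++\zeta^{-1}u_-$, for the transpositions within $\{1,2,3\}$;
* $\xi u'_++\xi^{-1}u'_-$, for those within $\{4,5,6\}$;
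* the nine sums of these, for the remaining *mixed* transpositions.

Let $Y$ have basis $|x,y\rangle$, with $x,y\in\{+,-\}$, and pair $|x,y\rangle$ with $|{-x},-y\rangle$. Let $\gamma_\pm$ change the first sign from $\mp$ to $\pm$, and kill the vectors whose first sign is already $\pm$. Let $\gamma'_\pm$ do the same to the second sign. Define a linear map $\gamma$ on $X$ by $u_\pm\mapsto\gamma_\pm$ and $u'_\pm\mapsto\gamma'_\pm$.

Put $\sigma_\alpha=1+\gamma(\alpha)$ for a mixed root and $\sigma_\alpha=\gamma(\alpha)$ for the other roots. Then
$$\sigma_\alpha^2=1,\qquad \sigma_\alpha\sigma_\beta+\sigma_\beta\sigma_\alpha=(\alpha,\beta).$$
If $(\alpha,\beta)=1$, then $\sigma_\alpha\sigma_\beta\sigma_\alpha=\sigma_\alpha+\sigma_\beta=\sigma_{\alpha+\beta}$. So these operators define a representation of $\mathfrak S_6$. Our module is $X\otimes Y$, where a transposition acts by the self-adjoint involution $(1+\alpha\alpha)\otimes\sigma_\alpha$.

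We use the basis
$$a_{xy}=u_x\otimes|{-x},y\rangle,\qquad \hat a_{xy}=u_x\otimes|x,y\rangle,$$
$$b_{xy}=u'_y\otimes|x,-y\rangle,\qquad \hat b_{xy}=u'_y\otimes|x,y\rangle.$$
In each of the four families, the vector with indices $(x,y)$ is paired with the one with indices $(-x,-y)$. Conjugation by $(12)$ changes the sign of $x$, and conjugation by $(45)$ changes the sign of $y$. The construction is also symmetric under exchanging $a$ with $b$, $\hat a$ with $\hat b$, and the two indices.

*First elements of $\mathfrak a$.* The element $\tau=(12)+(13)+(23)$ acts as $u_+u_+\otimes\gamma_++u_-u_-\otimes\gamma_-$. It exchanges $\hat a_{+y}$ and $\hat a_{-y}$ and kills the other basis vectors. So $\tau^2=1+c_{123}$ is the projection onto the span of the $\hat a$. Similarly, $1+c_{456}$ is the projection onto the span of the $\hat b$.

View the nine mixed transpositions as a function of $(\zeta,\xi)$. Its Fourier coefficient at $\zeta\xi$ lies in $\mathfrak a$. It comes from the monomials $\zeta\xi$, $\zeta\xi^{-2}$ and $\zeta^{-2}\xi$, and equals
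$$(u_+\wedge u'_+)\otimes1+u'_-u'_-\otimes\gamma_++(u_+\wedge u'_-)\otimes\gamma'_-+u_-u_-\otimes\gamma'_++(u_-\wedge u'_+)\otimes\gamma_-.$$
In our basis this is the sum of the four terms
$$a_{++}\wedge b_{++},\qquad \hat a_{++}\wedge b_{-+}+\hat a_{-+}\wedge(a_{-+}+b_{-+}),$$
$$\hat b_{++}\wedge a_{+-}+\hat b_{+-}\wedge(a_{+-}+b_{+-}),\qquad \hat a_{+-}\wedge(\hat b_{-+}+\hat b_{--})+\hat a_{--}\wedge\hat b_{-+}.$$
They have distinct pairs of eigenvalues under $\operatorname{ad}c_{123}$ and $\operatorname{ad}c_{456}$, so each lies in $\mathfrak a$. By symmetry, $\mathfrak a$ contains all the $a_{xy}\wedge b_{xy}$ and all the
$$r_{xy}=\hat a_{-x,y}\wedge b_{xy}+\hat a_{xy}\wedge(a_{xy}+b_{xy}).$$
Now
$$r_{xy}+[\tau,r_{xy}]=(\hat a_{+y}+\hat a_{-y})\wedge a_{xy},$$
and the bracket of $r_{x,-y}$ with this element is $a_{x,-y}\wedge a_{xy}$. By symmetry, $b_{-x,y}\wedge b_{xy}\in\mathfrak a$ as well.

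*Generation.* Let $(w_1,w_2,w_3,w_4)=(a_{++},a_{+-},b_{++},b_{+-})$. Together with their partners, these vectors span a space $W_0$ of dimension $8$. We have obtained root vectors for
$$\pm(\eta_1+\eta_3),\quad\pm(\eta_2+\eta_4),\quad\pm(\eta_1+\eta_2),\quad\pm(\eta_3-\eta_4).$$
These generate the root system $D_4$. So the relation $[w_i\wedge w_j,w_{-j}\wedge w_l]=w_i\wedge w_l$, valid for distinct $|i|,|j|,|l|$, gives all the required elements on $W_0$.

These elements generate $\operatorname{End}W_0$ as an associative algebra. Bracketing them repeatedly with $r_{xy}$ therefore gives $W_0\wedge\hat a_{xy}\subset\mathfrak a$. By symmetry, $W_0\wedge\hat b_{xy}\subset\mathfrak a$. One more use of the same relation gives the remaining elements. ∎

### 5.3. A large ideal of $\mathfrak g_n$

If $p\ne2$, let the $e_{ij}$ be matrix units of the block $\operatorname{End}W$. The anti-involution $*$ exchanges this block with that of $W\otimes\epsilon$. If $p=2$, let $e_{ij}=w_iw_{-j}$ for $1\le i,j\le8$, so that $F_{ij}=w_i\wedge w_{-j}$. In both cases we are in the setting of Section 3, with the same idempotent $e$. The $F_{ij}$ generate a copy $\mathfrak s$ of $\mathfrak{sl}_d$, which acts faithfully on $W$.

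**Lemma 5.** *The $F_{ij}$ belong to $\mathfrak g_m$.*

*Proof.* Identify $\mathfrak s$ with its image in $\mathfrak{gl}(W)$. By Lemmas 3 and 4, $\mathfrak s\subset\mathfrak a$.

By Lemma 1, the ideal $\mathfrak r=\mathfrak g_m\cap J$ has codimension at most $\binom m2+\binom m3$ in $\mathfrak g_m$. This is $20$ for $m=5$ and $35$ for $m=6$, so it is less than $d^2-2$. The image of $\mathfrak r$ therefore meets $\mathfrak s$ in an ideal of dimension greater than $1$. Since the proper ideals of $\mathfrak{sl}_d$ are central, that image contains $\mathfrak s$. As $\mathfrak s$ is perfect, so does the image of every term of the derived series of $\mathfrak r$.

All simple modules outside $\mathfrak B$ are hooks. So the components of $\mathfrak r$ outside $\mathfrak B$ lie in the radical of $k\mathfrak S_m$, and a sufficiently deep term of the derived series lies in $\mathfrak B$. Finally, a skew element of $\mathfrak B$ is determined by its action on $W$. ∎

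**Proposition 4.** *Over every field and for every $n\ge m$, we have $\mathfrak g_n\supset\{[A,I]\}$.*

*Proof.* Both sides are defined over the prime field, so we may take $k$ algebraically closed. We apply Proposition 1 to $\mathfrak g_n$, and must show that $M=A$.

First, $\mathfrak B\subset C$. This is clear if $p\ne2$. If $p=2$, the irreducibility of $W$ gives a transposition of $\mathfrak S_6$ with a nonzero component $z_{ab}$ for some $a>0>b$. This component lies in $C$, by part 2. Together with its image under $*$, which has indices $(-b,-a)$, and with a component having $a<0<b$, obtained in the same way, it supplies the two off-diagonal blocks of $\mathfrak B$ after multiplication by the $e_{ab}$. Part 3 now gives $\mathfrak S_m\subset M$.

Let $j>m$ and $t=(1j)$. It remains to show that $t\in M$. If $p\ne2$, this follows from
$$[(2j),[(2j),(12)]]=2(12)-2t.$$

Let $p=2$, and put $\nu_{abc}=1+c_{abc}$. For distinct $a,b\le6$, the element $\nu_{abj}=1+[(ab),(bj)]$ lies in $M$. Since $[t,M]\subset M$, the set
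$$\mathfrak j=\{x\in M\mid tx\in M\}$$
is a two-sided ideal of $M$. It contains $\nu_{12j}$, because $t\nu_{12j}=(12)\nu_{12j}$. By conjugation under $\mathfrak S_6$, it also contains $\nu_{13j}$ and $\nu_{23j}$.

Apply (4) to the letters $1,2,3,j$ and multiply by the idempotent $\nu_{123}$, which kills $c_{123}$. This gives
$$\nu_{123}=\nu_{123}(\nu_{12j}+\nu_{13j}+\nu_{23j})\in\mathfrak j.$$
We saw that $\nu_{123}$ acts nontrivially on $W$. As $\mathfrak B\subset M$ is a simple algebra, $e\in\mathfrak j$. Hence $te=(te)e\in C$, and $t\in M$ by part 3. ∎

### 5.4. Conclusion of the proof

Let $k$ be a field with $p\ne2,3$. By Lemma 2, it suffices to prove $Z\subset\mathfrak g_n$.

For $n\ge5$, Propositions 2, 3 and 4 give $Z=\{[A,J]\}=\{[A,I]\}\subset\mathfrak g_n$. For $n=3$, we have $J=0$. For $n=4$, the ideal $J$ is the block of $S^{(2,2)}$. Its traceless part is spanned by the conjugates of $y_0$ and $Nc_{123}$, which lie in $\mathfrak g_4$. This proves $\mathfrak g_n=\mathcal L_n$ over fields.

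Now $\mathfrak g_n(k)$ is the image, and $\mathcal L_n(k)$ is the kernel, of an integer matrix independent of $k$. For a prime $p\ge5$,
$$\dim\mathfrak g_n(\mathbb F_p)\le\dim\mathfrak g_n(\mathbb Q)=d_n=\dim\mathcal L_n(\mathbb Q)\le\dim\mathcal L_n(\mathbb F_p).$$
The two ends are equal, so neither matrix loses rank modulo $p$. Their nonzero elementary divisors are therefore units of $\mathbb Z[1/6]$. The image and the kernel over this ring are thus the same free direct summand of rank $d_n$, and both commute with base change. ∎

## 6. The image in the simple modules

Let $k$ be any field, and let
$$\bar A=A/\operatorname{rad}A=\prod_D\operatorname{End}D.$$
The anti-involution $*$ maps the factor of $D$ to that of $D\otimes\epsilon$. For a proper simple module $D$, put $\mathfrak s(D)=\{\mathfrak{sl}(D)\}\subset\bar A$. There are three cases.

* If $D\not\simeq D\otimes\epsilon$, then $\mathfrak s(D)\simeq\mathfrak{sl}(D)$. It acts naturally on $D$ and dually on $D\otimes\epsilon$.
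* If $D\simeq D\otimes\epsilon$ and $p\ne2$, then $*$ is adjunction for a nondegenerate symmetric or alternating form on $D$. Here $\mathfrak s(D)$ is the orthogonal or symplectic Lie algebra of that form.
* If $p=2$, then $*$ is adjunction for the invariant form on $D$. Here $\mathfrak s(D)$ consists of the $x+x^*$ with $\operatorname{tr}x=0$.

Let $\mathfrak p$ be the product of the $\mathfrak s(D)$ over the proper simple modules, taken up to tensoring with $\epsilon$.

**Theorem B.** *For every field $k$ and every $n\ge3$, the image of $\mathfrak g_n(k)$ in $\bar A$ is*
$$\bar{\mathfrak g}_n=\bar U+\mathfrak p,$$
*where $\bar U$ is spanned by the images of the transpositions and of the $c_{ijl}$. If $p\ne2$, there is an exact sequence of Lie algebras*
$$0\to\mathfrak p\to\bar{\mathfrak g}_n\to\mathfrak{gl}(D^{(n-1,1)})\to0.$$

If $p=0$ or $p>n$, then $\bar A=A$ and the factors are those of (1).

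*Proof.* The image of $Z$ lies in $\mathfrak p$, so Lemma 1 gives $\bar{\mathfrak g}_n\subset\bar U+\mathfrak p$.

For $n\ge m$, Proposition 3 shows that the image of $I$ is the product of the $\operatorname{End}D$ with $D$ proper. So $\{[A,I]\}$ maps onto $\mathfrak p$, and Proposition 4 gives the reverse inclusion. For $n<m$, either $\mathfrak p=0$, or $n=4$ and $p\ne2,3$. The latter case was treated in Section 5.4.

Let $p\ne2$ and $D_1=D^{(n-1,1)}=V_0/(V_0\cap V_0^\perp)$. By Lemma 2, $\theta$ induces a surjection $\mathfrak g_n\to\mathfrak{gl}(D_1)$. On $D_1$ we have $\operatorname{tr}\theta(x)=-2\omega(x)$, as one checks on transpositions and on brackets.

The hooks are the $\Lambda^rD_1$, and $x$ acts on them by $\omega(x)$ plus the derivation induced by $\theta(x)$. An element of the kernel thus kills all hooks and lies in $[A,A]$. Being skew, it maps into $\mathfrak p$. Conversely, $\mathfrak p$ kills $D_1$ and the trivial module. ∎

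## 7. Characteristics 2 and 3

Let $i_n$ be the number of solutions of $g^2=1$ in $\mathfrak S_n$.

**Theorem C.** *Let $k$ be a field of characteristic $p\in\{2,3\}$.*

1. *If $3\le n\le5$, then $\dim\mathfrak g_n(k)=d_n$.*
2. *If $n\ge6$, then $\dim\mathfrak g_n(k)<d_n$. In particular $\mathfrak g_n(k)\ne\mathcal L_n(k)$.*
3. *For $n\ge6$, the dimension differs by at most $3\cdot25^n$ from $d_n$ if $p=3$, and from $(n!-i_n)/2$ if $p=2$.*

Together with Theorem A, this says that $\mathbb Z\mathfrak S_n/\mathfrak g_n(\mathbb Z)$ is torsion-free for $n\le5$, and has torsion at exactly the primes $2$ and $3$ for $n\ge6$.

### 7.1. Small values of $n$

We always have $\dim\mathfrak g_n\le d_n$, and $(d_3,d_4,d_5)=(4,12,40)$. The transpositions and the $c_{ijl}$ span a space of dimension $\binom n2+\binom n3$. By (3), each set of four letters gives two further independent combinations of $4$-cycles. This settles $n=3,4$, and gives $30$ dimensions for $n=5$.

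Let $n=5$ and $t_i=(i5)$. The products of $t_1,\dots,t_4$ in the $24$ possible orders are distinct $5$-cycles. So the multilinear Lie polynomials in the $t_i$ give $6$ more dimensions.

Let $\ell=[t_1,[t_2,[t_3,t_4]]]$. The permutation $h=t_3t_1t_2t_3t_4$ has cycle type $(3,2)$. Since $t_3h=t_1t_2t_3t_4$ and $ht_3=t_4t_3t_1t_2$, its coefficient in $[t_3,\ell]$ is $1$. The coefficient of $(124)(35)$ is $0$.

The alternating group is transitive on this class, so it acts nontrivially on the projection of $\mathfrak g_5$ to the span of the class. In characteristic $2$ or $3$, an $\mathfrak S_5$-module of dimension at most $3$ has only one-dimensional composition factors, and the perfect group $\mathfrak A_5$ acts trivially on it. The projection thus has dimension at least $4$, which brings the total to $40$. This proves part 1.

### 7.2. An obstruction in characteristic 3

If $\dim\mathfrak g_n(\mathbb F_p)=d_n$, then every element of $\mathfrak g_n(\mathbb Q)\cap\mathbb Z\mathfrak S_n$ reduces modulo $p$ into $\mathfrak g_n(\mathbb F_p)$. By Theorem A, this applies to every integral skew element of $J\cap[A,A]$. For $n\ge6$, we exhibit such an element for which it fails.

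Let $p=3$, and write $v_{ijl}=v_i\wedge v_j\wedge v_l$. The formula
$$\kappa(s_i)=v_i\wedge v_{i+1}\wedge(v_1+\dots+v_{i-1})$$
defines a cocycle $\kappa:\mathfrak S_n\to\Lambda^3V$, with $\kappa(gh)=\kappa(g)+g\kappa(h)$. Indeed, the quadratic and commutation relations are immediate, and the two sides of the braid relation differ by $\pm3v_{i,i+1,i+2}$.

Let $\delta(g)$ be $\rho(g)$ followed by left multiplication by $\kappa(g)$, and extend $\delta$ linearly. Then
$$\delta(xz)=\delta(x)\rho(z)+\rho(x)\delta(z).\tag{6}$$
For a transposition $s$ with root $\alpha$, we have $s\kappa(s)=-\kappa(s)$. So $\kappa(s)$ is divisible by $\alpha$, and $\delta(s)$ is simply multiplication by $\kappa(s)$. Since $\mathfrak g_n$ acts on $\Lambda$ by scalars plus derivations, (6) shows that *$\delta(x)$ is multiplication by an element of $\Lambda^3V$ for every $x\in\mathfrak g_n$.*

Take $y=(s_2-s_1)N$, a conjugate of $y_0$. The values of $\kappa$ on the three double transpositions of $\mathfrak S_4$ are
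$$v_{134}+v_{234},\qquad v_{123}+v_{124}-v_{134}-v_{234},\qquad -v_{123}-v_{124}+2v_{134}+2v_{234}.$$
Thus $\kappa(N)=2(v_{134}+v_{234})$, and $\delta(y)$ is multiplication by
$$w=4\kappa(s_2)+(s_2-s_1)\kappa(N)=v_{123}-v_{124}+v_{134}-v_{234}.$$

Put $T=\sum_{i\le4}(i5)$ and $b=Ts_5+s_5T$. The element $b$ commutes with $\mathfrak S_4$ and satisfies $b^*=b$. So $x=yb$ is an integral skew element of $J\cap[A,A]$. By (6), $\delta(x)=\delta(y)\rho(b)$. Therefore
$$\delta(x)1=8w,\qquad\delta(x)v_6=w\wedge(v_1+v_2+v_3+v_4+4v_5)\ne8w\wedge v_6.$$
So $\delta(x)$ is not a multiplication operator, and $x\notin\mathfrak g_n(\mathbb F_3)$.

### 7.3. An obstruction in characteristic 2

Over $\mathbb Z$, let $\rho'$ permute the basis vectors $v_T$ of $\Lambda$, for $T\subset\{1,\dots,n\}$, without signs. The reduction $\delta$ of $(\rho'-\rho)/2$ modulo $2$ satisfies (6).

Modulo $2$, the algebra $\Lambda$ is commutative and the $\partial_i=\partial_{v_i}$ are derivations. With $n_i=v_i\partial_i$ and $i<j$,
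$$\delta((ij))=n_in_j+\sum_{i<l<j}n_l\,(v_i\partial_j+v_j\partial_i).$$
This is a differential operator of order at most $2$. Since $\rho(\mathfrak g_n)$ consists of operators of order at most $1$, (6) shows that *$\delta(x)$ has order at most $2$ for every $x\in\mathfrak g_n$.*

Let $y_{1234}=N(2-(123)-(132))$. This is a $*$-invariant central element of $\mathbb Z\mathfrak S_4$, and it lies in $J$. Define $y_{1256}$ in the same way on the letters $1,2,5,6$. Then
$$x=y_{1234}\,(56)-y_{1256}\,(34)$$
is an integral skew element of $J\cap[A,A]$.

The operator $\delta(y_{1234})=\rho'(y_{1234})/2$ kills $v_T$ when $T$ contains at most one of $1,2,3,4$. It sends $v_1v_3$ to $(v_1+v_3)(v_2+v_4)$. Take the triple commutator of $\delta(x)$ with the multiplications by $v_1,v_3,v_5$, and evaluate it at $1$. The result is
$$(v_1+v_3)(v_2+v_4)(v_5+v_6)+(v_1+v_5)(v_2+v_6)(v_3+v_4).$$
The coefficient of $v_1v_2v_5$ is $1$. So $\delta(x)$ has order at least $3$, and $x\notin\mathfrak g_n(\mathbb F_2)$. This completes the proof of part 2.

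### 7.4. Dimensions

We bound $\dim A/I$ by the leading-term argument familiar from the theory of polynomial identities. The nonzero ideal $\mathfrak B$ of $k\mathfrak S_6$ contains an element $f$ whose coefficient at the identity is $1$. Suppose that a permutation $g$ is increasing on some set of six positions. Multiply $g$ on the right by the conjugate of $f$ supported on those positions. This expresses $g$, modulo $I$, in terms of lexicographically larger permutations.

So $A/I$ is spanned by the permutations with no increasing subsequence of length $6$. Each of these is a union of five decreasing subsequences, and is determined by the resulting colourings of its positions and its values. Hence $\dim A/I\le25^n$.

If $g_1$ and $g_2$ generate $\mathfrak S_n$, then $[A,A]=[g_1,A]+[g_2,A]$. Thus $[A,I]$ has codimension at most $2\cdot25^n$ in $[A,A]$. There are at most $2^n$ conjugacy classes, so $[A,I]$ has codimension at most $3\cdot25^n$ in $A$. Proposition 4 gives
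$$\dim\mathfrak g_n\ge\dim\{A\}-3\cdot25^n.$$

If $p=3$, then $\{A\}$ is the space of all skew elements, whose dimension is at least $d_n$. If $p=2$, then $\dim\{A\}=(n!-i_n)/2$, and Lemma 1 gives $\dim\mathfrak g_n\le\dim\{A\}+\binom n2$. This proves part 3. ∎
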